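\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts,latexsym}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{conjecture}[lemma]{Conjecture}
\def\qed{\unskip\nobreak\hfill$\Box$\medskip}
\def\E{{\mathbb E}}
\def\Var{{\rm Var}}

\begin{document}

\title{$k$-traceability codes and Kneser hypergraphs
\footnote{{\it Keywords:} traceability codes, traitor tracing, sunflowers, Kneser hypergraphs.
{\it Mathematics Subject Classifications:} 05D05, 94B65, 05D40.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A code is a $k$-{\bf traceability} code if, whenever a word $y$ is assembled position by
position from at most $k$ codewords, every codeword nearest to $y$ is one of those used.
Let $M(n,k,q)$ be the largest size of such a code of length $n$ over $q$ letters.
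We prove that
$$M(n,k,q)=\Theta\big(q^{\lceil n/k^2\rceil}\big)$$
for all fixed $n$ and $k$, which answers a question of Blackburn, Etzion and Ng.
We also prove that $M(n,k,q)\leq q^{n/k^2+o(n)}$ as $n\to\infty$, uniformly in $q$.
Hence the best rate over large alphabets is exactly $1/k^2$.
If $n\equiv 1 \pmod{k^2}$ and $q$ is a large prime power, then the largest codes are
precisely the MDS codes of dimension $\lceil n/k^2\rceil$.
\end{abstract}

\section{Introduction, definitions}

In the traitor tracing schemes of Chor, Fiat and Naor~\cite{CFN} each user holds $n$ keys,
one from each of $n$ pools of size $q$. A few dishonest users may combine their keys into a
pirate decoder. The distributor then accuses a user who has the most keys in common with
that decoder, and must never be wrong. How many users can such a system have?

Write $[n]:=\{1,\dots,n\}$. A {\em code} is a set $C\subseteq[q]^n$.
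Two words $a,b$ {\em agree} on the positions $x$ with $a_x=b_x$.
Their Hamming distance is $d(a,b)$, and $d_P(a,b)$ counts only the positions in
$P\subseteq[n]$. A word $y$ is a {\em descendant} of $A\subseteq C$ if
$y_x\in\{a_x:a\in A\}$ for every $x$. Following Staddon, Stinson and Wei~\cite{SSW}, we call
$C$ a $k$-{\bf traceability code} if
$$
 \min_{a\in A}d(y,a)<d(y,c)
$$
for every $A\subseteq C$ with $1\leq |A|\leq k$, every descendant $y$ of $A$, and every
$c\in C\setminus A$. The set $A$ is called the {\em coalition}.
Let $M(n,k,q)$ be the maximum size of such a code. Throughout, $k,q\geq2$ and
$$t:=\lceil n/k^2\rceil .$$

The standard source of these codes is large minimum distance~\cite{CFN,SSW}.
Suppose that any two codewords agree in fewer than $t$ positions.
Some member of the coalition agrees with $y$ in at least $n/k$ positions, while an outsider
does so in at most $k(t-1)<n/k$. So $C$ is a $k$-traceability code.
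The graphs of the polynomials of degree less than $t$ give $q^t$ such words when $q\geq n$
is a prime power. For arbitrary $n$ and $q$ a greedy choice gives
\begin{equation}\label{eq:low}
 M(n,k,q)\geq q^t\Big/\binom nt\geq \left(\frac{q}{ek^2}\right)^t .
\end{equation}
We show that over large alphabets the exponent $t$ cannot be improved, whatever the length.

\section{Traceability codes of fixed length}

Blackburn, Etzion and Ng~\cite{BEN} found traceability codes that are larger, by a constant
factor, than every code meeting the above distance condition. They asked whether a constant
factor is all that can be gained, that is, whether $M(n,k,q)=O(q^t)$ for fixed $n$ and $k$.
They proved this for $k=2$. Owen and Ng~\cite{ON} improved the constant for $k=2$, $n=4$,
and Shangguan, Ma and Ge~\cite{SMG} settled the case $k=3$. We know of no earlier solution
for general $k$. The corresponding bound for set systems is due to Gu and Miao~\cite{GM}.
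In that model the pirates may choose any of their keys, not just one per position, and the
bound does not carry over to codes.

\begin{thm}\label{th:fixed}\quad
For all $n$, $k$ and $q$ we have
$$M(n,k,q)\leq (2kn^2)^n\, q^{\lceil n/k^2\rceil}.$$
\end{thm}

Together with (\ref{eq:low}) this gives the order of magnitude.
Section~\ref{ss:fixed} contains the proof.

In one residue class we obtain the exact answer. An {\em MDS code of dimension $t$} is a set
of $q^t$ words, any two of which agree in fewer than $t$ positions. It need not be linear.

\begin{thm}\label{th:exact}\quad
Suppose that $n\equiv1\pmod{k^2}$ and $q>kn+(2kn^2)^n$. Then $M(n,k,q)\leq q^t$, and the
$k$-traceability codes of size $q^t$ are exactly the MDS codes of dimension $t$.
In particular, $M(n,k,q)=q^t$ if $q$ is a prime power.
\end{thm}

This is proved in Section~\ref{ss:exact}. Some condition on the residue is necessary, see
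Section~\ref{ss:const}.

\section{Long codes and the identifiable parent property}

In applications the alphabet is fixed and the length grows, and then
Theorem~\ref{th:fixed} says nothing. The relevant quantity is the {\em rate}
$$\rho(k,q):=\limsup_{n\to\infty}\frac1n\log_q M(n,k,q).$$
See Kabatiansky~\cite{K} for a survey.

A traceability code has the {\em identifiable parent property} of Hollmann, van Lint,
Linnartz and Tolhuizen~\cite{HLLT}: all coalitions of size at most $k$ that can produce a given
word have a common member~\cite{SSW}. For such codes Blackburn~\cite{B1} and Alon and
Stav~\cite{AS} obtained upper bounds, and the bound of the latter gives
\begin{equation}\label{eq:ipp}
 M(n,k,q)\leq v\,q^{\lceil n/v\rceil},\qquad \rho(k,q)\leq\frac1v,
 \qquad\text{where } v:=\lfloor k^2/4\rfloor+k.
\end{equation}
For large $k$ the exponents in (\ref{eq:low}) and (\ref{eq:ipp}) differ by a factor of
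almost four. The gap cannot be closed through parent identification. Indeed,
$(v+1)$-perfect hash families have that property~\cite{SSW}, and Wei and Ge~\cite{WG} recently
constructed such families of size $q^{\lceil n/v\rceil-o(1)}$ for fixed $n$.
Our main result closes the gap.

\begin{thm}\label{th:rate}\quad
For every $k$ and $\varepsilon>0$ there is an $n_0=n_0(k,\varepsilon)$ such that
$$M(n,k,q)\leq q^{(1/k^2+\varepsilon)n}$$
for all $n\geq n_0$ and all $q\geq2$.
\end{thm}

The proof occupies Section~\ref{ss:rate}. Combining (\ref{eq:low}) with Theorem~\ref{th:rate}
for $n\geq n_0$, and with Theorem~\ref{th:fixed} for $n<n_0$, we obtain the following.

\begin{corollary}\quad
For every $k$ and $q$,
$$\frac{1-\log_q(ek^2)}{k^2}\leq\rho(k,q)\leq\frac1{k^2},
\qquad\text{so}\qquad \lim_{q\to\infty}\rho(k,q)=\frac1{k^2}.$$
Moreover, for fixed $k$ and $q\to\infty$ we have
$M(n,k,q)=q^{(1+o(1))\lceil n/k^2\rceil}$, uniformly in $n$. \qed
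\end{corollary}

\section{Disjoint pieces and sunflowers}\label{ss:pieces}

Our argument resembles F\"uredi's determination of the order of magnitude of $2$-cancellative
hypergraphs of even uniformity~\cite{F}. He cuts every edge into two halves in all possible
ways, and regards the cuts as edges of a subgraph of a Kneser graph. If there are too many
edges compared with the number of halves, then some edges sharing halves form a forbidden
configuration. Graphs of polynomials show that the resulting exponent is right.
The counting of shared subsets goes back to Erd\H os, Frankl and F\"uredi~\cite{EFF},
and it is also used in~\cite{BEN,SMG}.

We cut a codeword $c$ in all possible ways into pieces of $t$ positions. If the code is much
larger than $q^t$, then typically every piece is shared with other codewords. We take $k$
disjoint pieces, that is, an edge of a Kneser hypergraph, and form a coalition from $k$
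codewords sharing them.

The difficulty is that these codewords may have further coincidences, with $c$ and with one
another. An extra coincidence never destroys a covering relation, but it can bring a member
of the coalition closer to the descendant. For fixed $n$ we remove the coincidences inside
the coalition by sunflowers, in the manner of Deza, Erd\H os and Frankl~\cite{DEF}, and show
that the coincidences with $c$ do no harm on average. For long codes sunflowers are too
expensive. There we use nearly equidistant sets, together with the chromatic number of the
Kneser hypergraph.

A set of words is a {\em sunflower} with {\em kernel} $J\subseteq[n]$ if any two of them
agree exactly on $J$. Fix a code $C$. A {\em kernel of} $c\in C$ is the kernel of a sunflower
of $kn+1$ codewords containing $c$. For $T\subseteq[n]$ call $c$ $T$-{\em rich} if some kernel
of $c$ contains $T$. Agreement on $T$ splits $C$ into at most $q^{|T|}$ $T$-{\em classes}.

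Erd\H os and Rado~\cite{ER} proved that more than $n!(s-1)^n$ sets of size $n$ contain a
sunflower with $s$ members. Applying this to the sets $\{(x,c_x):x\in[n]\}$ we get

\begin{fact}\label{fa:sun}\quad
Each $T$-class contains at most $R:=n!(kn)^n$ words that are not $T$-rich. \qed
\end{fact}

For $J_1,\dots,J_k\subseteq[n]$ define
$$\Phi(J_1,\dots,J_k):=(k+1)\,|J_1\cup\dots\cup J_k|-\sum_{i=1}^k|J_i| .$$
A position lying in exactly $D$ of the sets contributes $f(D)$ to $\Phi$, where $f(0)=0$ and
$f(D)=k+1-D$ for $1\leq D\leq k$. In particular, $\Phi\geq n$ if the sets cover $[n]$.

\begin{lemma}\label{le:attack}\quad
Let $C$ be a $k$-traceability code and $c\in C$. Suppose that some codeword $a^1\neq c$ agrees
with $c$ exactly on $J_1$, and that $J_2,\dots,J_k$ are kernels of $c$.
Then $\Phi(J_1,\dots,J_k)<n$.
\end{lemma}

\noindent{\em Proof.}\quad
Put $U:=J_1\cup\dots\cup J_k$. For $i=2,\dots,k$ in turn choose a word $a^i\neq c$ from a
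sunflower of size $kn+1$ with kernel $J_i$ containing $c$, so that $a^i_x\neq a^j_x$ for all
$j<i$ and $x\notin U$. This is possible. The members of the sunflower have distinct letters in
each position outside $U$, so each of the at most $(k-1)n$ pairs $(j,x)$ excludes at most one
of them.

Suppose that $\Phi\geq n$. This means that $\sum_i(|U|-|J_i|)\geq n-|U|$, so we can split
$[n]\setminus U$ into sets $P_1,\dots,P_k$ with $|P_i|\leq|U|-|J_i|$.
Let $y$ be equal to $c$ on $U$ and to $a^i$ on $P_i$. It is a descendant of
$\{a^1,\dots,a^k\}$. The word $a^i$ agrees with $y$ exactly on $J_i\cup P_i$, hence in at most
$|U|$ positions. The outsider $c$ agrees with $y$ on all of $U$, a contradiction. \qed

\begin{lemma}\label{le:avg}\quad
Let $u\geq1$ and $ku<n$. Suppose that a set $J(T)$ with $T\subseteq J(T)\subseteq[n]$ is given
for every $u$-set $T\subseteq[n]$. Let $\pi_x$ be the probability that $x\in J(T)$, where $T$
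is a uniformly random $u$-subset of $[n]\setminus\{x\}$. If $(T_1,\dots,T_k)$ is a uniformly
random sequence of pairwise disjoint $u$-sets, then
\begin{equation}\label{eq:avg}
 \E\,\Phi\big(J(T_1),\dots,J(T_k)\big)\geq\sum_{x\in[n]}\Big(\pi_x+\frac{k^2u}{n}(1-\pi_x)\Big).
\end{equation}
\end{lemma}

\noindent{\em Proof.}\quad
Fix $x$, and let $D$ be the number of indices $j$ with $x\in J(T_j)$.
The position $x$ lies in $T_1\cup\dots\cup T_k$ with probability $\theta:=ku/n$.

Given that $x\in T_i$, each other $T_j$ is a uniformly random $u$-subset of
$[n]\setminus\{x\}$. In this case $D\geq 1$, so the conditional expectation of $f(D)=k+1-D$
is $k-(k-1)\pi_x$.

Given that $x$ lies in no $T_i$, all $k$ sets are uniformly random $u$-subsets of
$[n]\setminus\{x\}$. Since $f(D)\geq D/k$, the conditional expectation of $f(D)$ is at least
$\pi_x$. Therefore
$$\E f(D)\geq\theta\big(k-(k-1)\pi_x\big)+(1-\theta)\pi_x=\pi_x+k\theta(1-\pi_x).$$
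Summing over $x$ gives (\ref{eq:avg}). \qed

\section{The case of fixed length, the proof of Theorem~\ref{th:fixed}}\label{ss:fixed}

Suppose that a $k$-traceability code has more than $\binom ntRq^t$ words.
By Fact~\ref{fa:sun} some codeword $c$ is $T$-rich for every $t$-set $T$.
For each such $T$ choose a kernel $J(T)\supseteq T$ of $c$. Every kernel of $c$ is the exact
set of agreement of $c$ with another codeword. So Lemma~\ref{le:attack} gives
$$\Phi\big(J(T_1),\dots,J(T_k)\big)<n\qquad\text{for all $t$-sets }T_1,\dots,T_k.$$
If $kt\geq n$, then we can cover $[n]$ by $k$ sets of size $t$, and these give $\Phi\geq n$.
If $kt<n$, apply Lemma~\ref{le:avg} with $u=t$. As $k^2t\geq n$, every term on the right of
(\ref{eq:avg}) is at least $1$, so again some choice gives $\Phi\geq n$.
Both cases are contradictory. Finally, $\binom ntR\leq(2kn^2)^n$. \qed

\section{The extremal codes, the proof of Theorem~\ref{th:exact}}\label{ss:exact}

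Write $n=k^2u+1$, so that $t=u+1$. The case $n=1$ is trivial, so let $u\geq1$.
Let $C$ be a $k$-traceability code. Call a codeword {\em good} if it is $T$-rich for every
$u$-set $T$, and {\em bad} otherwise.

First we show that if $c$ is good, then every $u$-set is itself a kernel of $c$.
Choose kernels $J(T)\supseteq T$. The right side of (\ref{eq:avg}) now equals
$n-1+\frac1n\sum_x\pi_x$. By Lemma~\ref{le:attack} the integer $\Phi$ never exceeds $n-1$.
Hence all $\pi_x$ are zero, which means that $J(T)=T$ for every $T$.

Next we claim that
\begin{equation}\label{eq:good}
 \text{a good word agrees with any other codeword in at most $u$ positions.}
\end{equation}
Suppose that a good word $c$ agrees with another codeword exactly on $J_1$, where $|J_1|>u$.
If $n-|J_1|\geq(k-1)u$, take $u$-sets $J_2,\dots,J_k$ so that $J_1,\dots,J_k$ are pairwise
disjoint. Then $\Phi=k\sum_i|J_i|\geq k(ku+1)\geq n$. Otherwise take $u$-sets $J_2,\dots,J_k$
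covering $[n]\setminus J_1$, and again $\Phi\geq n$. Both cases contradict
Lemma~\ref{le:attack}.

If all words are good, then (\ref{eq:good}) gives $|C|\leq q^{u+1}$, with equality only for an
MDS code. So suppose that there are bad words. Choose a $u$-set $T$ for which the number of
words that are not $T$-rich is largest, and let these words occupy $N\geq1$ of the
$T$-classes. By Fact~\ref{fa:sun} there are at most $\binom nuNR$ bad words.

By (\ref{eq:good}), two good words in a $T$-class differ in every position outside $T$.
So each class has at most $q$ good words. Each of our $N$ classes has fewer than $kn$ good
words. Indeed, by (\ref{eq:good}), $kn$ good words and any further word of the class form a
sunflower with kernel $T$, so all words of the class would be $T$-rich. It follows that
$$|C|\leq q^{u+1}-N(q-kn)+\binom nuNR<q^{u+1}.$$
Conversely, every MDS code of dimension $t$ satisfies the distance condition of the
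Introduction. \qed

\section{The case of long codes, the proof of Theorem~\ref{th:rate}}\label{ss:rate}

\subsection{Nearly equidistant clusters}

Let $s\geq2$ be an integer and $w\in\{0,n/s,\dots,(s-1)n/s\}$.
A set $K$ of $s$ words is a {\em cluster of width} $w$ if
$$w\leq d(a,a')\leq w+n/s\qquad\text{for all distinct }a,a'\in K.$$
By Ramsey's theorem there is an $N=N(s)$, independent of $n$ and $q$, such that any $N$ words
contain a cluster. Such regular subcodes are familiar from zero-rate list decoding, see
Blinovsky~\cite{Bl} and Alon, Bukh and Polyanskiy~\cite{ABP}.

Fix $c\in K$, and let $a,a'$ be independent uniformly random members of $K$. Define
$$\alpha_x:=\Pr(a_x\neq c_x),\qquad\beta_x:=\Pr(a_x\neq a'_x),$$
and let $\alpha(P)$ and $\beta(P)$ denote the sums of these numbers over $x\in P$.
The sums over $[n]$ are expected distances, and they lie between $(1-1/s)w$ and $w+n/s$. Hence
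\begin{equation}\label{eq:total}
 |\alpha([n])-w|\leq n/s,\qquad|\beta([n])-w|\leq n/s .
\end{equation}
If $a^1$ and $a^2$ are independent uniformly random members of two clusters, with parameters
$\beta^1_x$ and $\beta^2_x$, then
\begin{equation}\label{eq:cs}
 \Pr(a^1_x\neq a^2_x)\geq\tfrac12(\beta^1_x+\beta^2_x).
\end{equation}
This is the inequality $\langle\mu,\nu\rangle\leq\frac12(\|\mu\|^2+\|\nu\|^2)$ for the
distributions $\mu,\nu$ of the two letters.

For a word $a$ let $\widehat a\in{\mathbb R}^{[n]\times[q]}$ be the characteristic vector of
$\{(x,a_x):x\in[n]\}$. Thus $\langle\widehat a,\widehat {a'}\rangle=n-d(a,a')$.

\begin{lemma}\label{le:var}\quad
If $a$ is a uniformly random member of a cluster and $z\in{\mathbb R}^{[n]\times[q]}$, then
$\Var\,\langle\widehat a,z\rangle\leq2n\|z\|^2/s$.
\end{lemma}

\noindent{\em Proof.}\quad
The Gram matrix of the $s$ vectors $\widehat a$ is the sum of a constant matrix, of $w$ times
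the identity, and of a matrix whose entries have absolute value at most $n/s$.
So for real numbers $\xi_a$ with sum zero,
$$\Big\|\sum_a\xi_a\widehat a\Big\|^2\leq(w+n)\|\xi\|^2\leq2n\|\xi\|^2 .$$
Let $\xi_a$ be the deviation of $\langle\widehat a,z\rangle$ from its mean. Then
$\|\xi\|^2=\langle\sum_a\xi_a\widehat a,z\rangle\leq\sqrt{2n}\,\|\xi\|\,\|z\|$,
and the variance is $\|\xi\|^2/s$. \qed

\subsection{Disjoint pieces with clusters of equal width}

Inequality (\ref{eq:cs}) will be strong enough only if the clusters we compare have the same
width. To arrange this we use the following theorem.

\begin{lemma}[Alon, Frankl and Lov\'asz~\cite{AFL}]\label{le:afl}\quad
If $m\geq kb+(s-1)(k-1)$ and the $b$-subsets of $[m]$ are colored with $s$ colors, then there
are $k$ pairwise disjoint $b$-sets of the same color. \qed
\end{lemma}

We now fix constants depending only on $k$ and $\varepsilon$. Choose a rational $p$ and a real
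$\eta\in(0,1/2)$ with
$$\frac1{k^2}<p<\min\Big\{\frac1k,\ \frac1{k^2}+\frac\varepsilon4\Big\},\qquad
\eta+H(\eta)<\frac\varepsilon4,$$
where $H$ is the binary entropy function. Put $\delta:=(kp-1/k)\eta/2$, so $0<\delta<1/4$.
Take an integer $s>4k^2/\delta^2$, and note that $7k/s<\delta$. Since $kp<1$, we can choose a
multiple $m$ of $k$ such that $b:=pm$ is an integer and $m\geq kb+(s-1)(k-1)$.

Let $C\subseteq[q]^n$ be any code with $|C|>q^{(1/k^2+\varepsilon)n}$, where $n$ is large in
terms of these constants. We show that it is not a $k$-traceability code.

A Hamming ball of radius $\eta n$ has at most $2^{H(\eta)n}q^{\eta n}\leq q^{\varepsilon n/4}$
words. So a greedy choice gives a subcode $C'$ in which all distances exceed $\eta n$, and
$$|C'|>q^{(1/k^2+3\varepsilon/4)n}.$$
For every $T\subseteq[n]$ fix a maximal family of pairwise disjoint clusters in $C'$, each
consisting of words that agree on $T$, and fix a width for each of them.
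This family misses fewer than $Nq^{|T|}$ words of $C'$. If it covers $c$, let $K(c,T)$ be the
cluster containing $c$.

Choose $c\in C'$ uniformly at random. Independently, put every position into one of $m$
{\em blocks} $B_1,\dots,B_m$, uniformly and independently. For a $b$-set $S\subseteq[m]$ let
$T_S:=\bigcup_{i\in S}B_i$. We claim that with positive probability the following two
statements hold for every $S$.
\begin{itemize}
\item[(a)] The cluster $K(c,T_S)$ is defined. Let $w_S$ be its width and let
 $\alpha^S,\beta^S$ be its parameters with respect to $c$.
\item[(b)] If $P$ is the union of $j$ blocks whose indices lie outside $S$, then both
 $\alpha^S(P)$ and $\beta^S(P)$ are within $2n/s$ of $jw_S/(m-b)$.
\end{itemize}
By Hoeffding's inequality, $|T_S|\leq(p+\varepsilon/4)n$ except with probability at most
$e^{-\varepsilon^2n/8}$. Given such a set $T_S$, statement (a) fails with probability at most
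$$Nq^{(1/k^2+\varepsilon/2)n}/|C'|\leq N2^{-\varepsilon n/4}.$$

For (b), condition on $c$ and $T_S$. This determines the cluster, and hence the numbers
$\alpha^S_x,\beta^S_x\in[0,1]$. They vanish on $T_S$. Each position outside $T_S$ falls into
$P$ independently with probability $j/(m-b)$. By Hoeffding's inequality, each of
$\alpha^S(P)$ and $\beta^S(P)$ differs from its mean by more than $n/s$ with probability at
most $2e^{-2n/s^2}$. By (\ref{eq:total}) these means are within $n/s$ of $jw_S/(m-b)$.

The number of events involved depends only on $m$, and none of the estimates depends on $q$.
So the claim holds for $n\geq n_0(k,\varepsilon)$.

Fix an outcome satisfying (a) and (b), and color each $S$ by $w_S$.
Lemma~\ref{le:afl} gives pairwise disjoint sets $S_1,\dots,S_k$ with a common width $w$.
Write $T_i$, $K_i$, $\alpha^i$, $\beta^i$ for the corresponding pieces, clusters and
parameters. Since the distances in $C'$ exceed $\eta n$, we have
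\begin{equation}\label{eq:w}
 w\geq\eta n-n/s .
\end{equation}

\subsection{The coalition and its descendant}

Distribute the remaining blocks so as to get a partition $[n]=P_1\cup\dots\cup P_k$ in which
$P_i$ consists of $m/k$ blocks, including the $b$ blocks of $T_i$. Put $Q_i:=P_i\setminus T_i$
and $w_0:=w/(m-b)$.

Choose $a^i\in K_i$ uniformly and independently for $i=1,\dots,k$. Let $y$ be the descendant
that equals $a^i$ on $P_i$. (This is a version of the interleaving attack from fingerprinting.)
Define
$$\Delta_i:=d(y,a^i)-d(y,c).$$
It suffices to find an outcome in which all $\Delta_i$ are positive. Then $c$ is not one of
the $a^i$, and it is closer to $y$ than each of them.

Since $a^j$ equals $c$ on $T_j$, statement (b) gives
\begin{equation}\label{eq:out}
 \E\,d(y,c)=\sum_{j=1}^k\alpha^j(Q_j)\leq(m-kb)w_0+\frac{2kn}{s}.
\end{equation}
For $j\neq i$ the word $y$ equals $c$ on $T_j$ and equals $a^j$ on $Q_j$. The blocks of $T_j$
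have indices outside $S_i$, and those of $Q_j$ have indices outside $S_i\cup S_j$.
By (\ref{eq:cs}) and (b),
\begin{eqnarray}
 \E\,d(y,a^i)&\geq&\sum_{j\neq i}\Big(\alpha^i(T_j)+\tfrac12\beta^i(Q_j)
   +\tfrac12\beta^j(Q_j)\Big)\nonumber\\
 &\geq&(k-1)\Big(\frac mk\,w_0-\frac{4n}{s}\Big).\label{eq:in}
\end{eqnarray}
Subtract (\ref{eq:out}) from (\ref{eq:in}). Using $mw_0\geq w$ and (\ref{eq:w}) we obtain
$$
 \E\,\Delta_i\geq\Big(kb-\frac mk\Big)w_0-\frac{6kn}{s}
 \geq\Big(kp-\frac1k\Big)w-\frac{6kn}{s}
 \geq2\delta n-\frac{7kn}{s}\geq\delta n .
$$
This is the step that requires $p>1/k^2$.

It remains to bound the variance. Fix all the words $a^1,\dots,a^k$ except $a^j$.
Up to an additive constant, $\Delta_i$ equals
$$d_{P_j}(a^j,a^i)-d_{P_j}(a^j,c)\quad\text{if }j\neq i,\qquad
 d_{[n]\setminus P_i}(a^i,y)-d_{P_i}(a^i,c)\quad\text{if }j=i.$$
In the second case $y$ does not depend on $a^i$ outside $P_i$. So in both cases $\Delta_i$ is a
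constant plus $\langle\widehat{a^j},z\rangle$, for a fixed vector $z$ with $\|z\|^2\leq2n$.
By Lemma~\ref{le:var} its conditional variance is at most $4n^2/s$.

The Efron--Stein inequality~\cite{St} says that the variance of a function of independent
variables is at most the sum of these expected one-variable conditional variances.
Thus $\Var\,\Delta_i\leq4kn^2/s$, and Chebyshev's inequality gives
$$\Pr(\Delta_i\leq0)\leq\frac{4k}{s\delta^2}<\frac1k .$$
Hence all $k$ numbers $\Delta_i$ are positive for some outcome. \qed

\section{A remark on the constant factor}\label{ss:const}

Write $n=k^2(t-1)+r$ with $1\leq r\leq k^2$, and put $\lambda:=\lceil r/k\rceil$.
The next bound shows that the conclusion of Theorem~\ref{th:exact} fails whenever $r>k$.
The case $t=1$ is in~\cite{BEN}, and the use of a special letter comes from Blackburn's
frameproof codes~\cite{B2}.

\begin{proposition}\label{pr:pack}\quad
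For fixed $n,k\geq2$ and $q\to\infty$,
$$M(n,k,q)\geq(1-o(1))\,q^t\binom nt\Big/\binom{n-\lambda+1}{t}.$$
\end{proposition}

\noindent{\em Proof.}\quad
Reserve a letter $*$, and consider the words having exactly $\lambda-1$ stars.
Form a hypergraph whose vertices are the assignments of ordinary letters to $t$ positions.
Each word gives an edge, consisting of the $h:=\binom{n-\lambda+1}{t}$ assignments that it
extends. This hypergraph is regular of degree $\Theta(q^{n-\lambda+1-t})$, and any two
vertices lie in $O(q^{n-\lambda-t})$ common edges.

By the theorem of Frankl, R\"odl and Pippenger~\cite{FR,PS}, a regular $h$-uniform hypergraph,
with $h$ fixed and codegrees negligible compared with the degree, has a matching covering all
but an $o(1)$ fraction of the vertices. Such a matching is a code of the stated size, in which
two words share at most $t-1$ ordinary letters. An outsider therefore agrees with a descendant
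in at most $\lambda-1+k(t-1)<n/k$ positions. \qed

This bound is not always sharp. In the ternary tetracode any two of the nine words of length
four agree in exactly one position. Take copies of it on disjoint alphabets. For two
traitors from one copy, one of them agrees with the descendant in at least three positions,
and an outsider in at most two. For traitors from different copies these numbers are two and
one. So $M(4,2,q)\geq9\lfloor q/3\rfloor$, while Proposition~\ref{pr:pack} gives only about
$4q/3$.

\section{Conclusion, problems}

Over large alphabets the distance condition of Chor, Fiat and Naor gives the right exponent
for every length. Thus tracing by the nearest codeword has optimal rate $1/k^2$, against
$1/(\lfloor k^2/4\rfloor+k)$ for unrestricted parent identification. The proof of
Theorem~\ref{th:rate} finds an outsider that is strictly closer than the whole coalition, so
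that theorem holds no matter how ties are broken.

We have not determined the constant factor for fixed $n$, except when $r=1$.
The construction of Section~\ref{ss:const} suggests the following.

\begin{conjecture}\quad
If $n=k^2(t-1)+r$ with $1\leq r\leq k$, then $M(n,k,q)=(1+o(1))q^t$ as $q\to\infty$.
\end{conjecture}

We also do not know whether the factor $(2kn^2)^n$ in Theorem~\ref{th:fixed} can be replaced
by a function of $k$ alone.

For a fixed alphabet the exact value of $\rho(k,q)$ remains open. The same is true of the
best rate of codes with relative distance $1-1/k^2$, and it would be interesting to know how
fast the two quantities approach their common limit $1/k^2$.

\end{document}
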